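\documentclass[11pt,a4paper]{amsart}

\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FL}{\mathcal{F}L}
\DeclareMathOperator{\Cv}{Cv}
\DeclareMathOperator{\VN}{VN}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title[A two-point proof of sharp Hausdorff--Young inequalities]{A two-point proof of the sharp Hausdorff--Young inequalities for solvable and semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Wu and Yang for the best Hausdorff--Young constants of simply connected completely solvable Lie groups and of connected semisimple Lie groups with finite center. The proof rests on a two-point inequality in noncommutative $L^q$, and it covers all simply connected solvable Lie groups.
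\end{abstract}

\maketitle

\section{Introduction}

Finding the norm of the Fourier transform on $L^p$ is a classical problem of harmonic analysis. On Euclidean space it was solved by Babenko \cite{Babenko} in 1961 for even conjugate exponents, and by Beckner \cite{Beckner} in 1975 for all exponents.

The Hausdorff--Young inequality with constant one is due to Kunze \cite{Kunze} for unimodular groups and to Terp \cite{Terp} for general locally compact groups. In 1978, Klein and Russo \cite{KR} found the best constant of the Heisenberg groups for even conjugate exponents. In 2019, Cowling, Martini, M\"uller and Parcet \cite{CMMP} gave a lower bound valid on every Lie group. In 2026, Qiu and Xiong \cite{QX} settled all exponents for quantum Euclidean spaces, the Heisenberg groups and the affine group, and Wu and Yang \cite{WY} extended their method to completely solvable and semisimple groups.

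Fix a second countable locally compact group $G$ and a left Haar measure on it. Let $A(G)$ be the Fourier algebra, and let $\Cv^2(G)$ be the group von Neumann algebra $\VN(G)$, regarded as a space of left convolution kernels. Following \cite{CMMP}, put
\[
 \FL^q(G)=[A(G),\Cv^2(G)]_{1-\frac1q}\quad(1<q<\infty),\qquad \FL^\infty(G)=\Cv^2(G).
\]
For $1\le p\le2$ and $\frac1p+\frac1q=1$, define
\[
 H_p(G)=\sup_{0\ne f\in C_c(G)}\frac{\|f\|_{\FL^q(G)}}{\|f\|_{L^p(G)}},\qquad
 B_p=p^{\frac1{2p}}q^{-\frac1{2q}},\qquad B_1=1.
\]
The lower bound mentioned above \cite[Theorem~1.3]{CMMP} says that every Lie group satisfies
\begin{equation}\label{eq:CMMP}
 H_p(G)\ge B_p^{\dim G}.
\end{equation}
The purpose of this paper is to prove the next two theorems by a short argument.

\begin{theorem}\label{thm:solvable}
If $G$ is a connected, simply connected solvable Lie group and $1\le p\le2$, then
\[
 H_p(G)=B_p^{\dim G}.
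\]
\end{theorem}

For completely solvable $G$ this is \cite[Theorem~1.1]{WY}. The group need not be unimodular or of type~I.

\begin{theorem}[{\cite[Theorem~1.2]{WY}}]\label{thm:semisimple}
If $G$ is a connected real semisimple Lie group with finite center, $K$ is a maximal compact subgroup and $1\le p\le2$, then
\[
 H_p(G)=B_p^{\dim(G/K)}.
\]
\end{theorem}

The main work lies in the upper bounds. The proof in \cite{WY} starts from the Hessian inequality of \cite{QX}, which depends on double operator integrals and on the second-order differentiability of noncommutative $L^q$-norms. That inequality is carried to general von Neumann algebras by Haagerup reduction. It then drives a heat flow on a crossed product equipped with a dual weight.

We replace these steps by the inequality
\begin{equation}\label{eq:two-point}
 \|x+iy\|_q^p+\|x-iy\|_q^p\le\big\|x+\sqrt{q-1}\,y\big\|_q^p+\big\|x-\sqrt{q-1}\,y\big\|_q^p,\qquad 1<p<2,
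\end{equation}
which holds in every noncommutative $L^q$-space. It follows from the spectral theorem and the bound $|\sinh ct|\le c|\sinh t|$ for $0<c<1$. Given a homomorphism $\chi:G\to\R$, we apply it to $x=f\cos\varepsilon\chi$ and $y=f\sin\varepsilon\chi$. Both terms on the left then equal $\|f\|_{\FL^q(G)}^p$, so the inequality can be iterated, and the iteration localizes $f$ near the cosets of $\ker\chi$. The modular function plays no role in this argument. The Babenko--Beckner theorem is not used, and is recovered as the case $G=\R^d$.

For the lower bound in Theorem~\ref{thm:solvable} we quote \eqref{eq:CMMP}, as does \cite{WY}. For the lower bound in Theorem~\ref{thm:semisimple} we test on the heat kernel of $G/K$, which replaces the contraction to the Cartan motion group.

Several ideas are borrowed. The induction over one-dimensional extensions and the reduction to the Iwasawa subgroup follow \cite{WY}; for even $q$ the induction goes back to \cite{KR}. The Gaussian window estimate of Lemma~\ref{lem:window} and the freezing step after it come from \cite{QX,WY}, where the estimate is obtained from the flow. The Hessian inequality of \cite{QX} is the infinitesimal form of \eqref{eq:two-point}. Combining a two-point inequality with the central limit theorem is the method of Gross \cite{Gross} and Beckner \cite{Beckner}, and for scalars \eqref{eq:two-point} is a weak form of Beckner's two-point inequality; see also \cite{Weissler}. Lemma~\ref{lem:sector} is a noncommutative variant of the sector estimate of Liskevich and Perelmuter \cite{LP}; see \cite{HKV}, and \cite{Kriegler} for related noncommutative results. Reducing a trace inequality to a scalar one through a relative modular operator is a device from the theory of quasi-entropies \cite{Petz}. No result of \cite{QX} or \cite{WY} is assumed below.

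Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:extension} proves \eqref{eq:two-point} and deduces the estimate for extensions by $\R$. Sections~\ref{sec:solvable} and~\ref{sec:semisimple} prove the two theorems, and Section~\ref{sec:examples} gives examples.

\section{Preliminaries}\label{sec:prelim}

Groups are second countable and locally compact, and they carry left Haar measures.

\subsection{Fourier--Lebesgue spaces}\label{subsec:FL}

Write $\lambda(f)\xi=f*\xi$. A function $f\in L^2(G)$ belongs to $\Cv^2(G)$ when $\lambda(f)$ is bounded on $C_c(G)$ for the $L^2$-norm, and $\|f\|_{\Cv^2(G)}$ is then its operator norm. For the following facts see \cite[Section~2]{CMMP} and \cite{Caspers,Hilsum,Izumi,Terp}.
\begin{enumerate}[\rm(F1)]
\item For $1<q<\infty$, the space $\FL^q(G)$ is complex-linearly isometric to the Haagerup space $L^q(\VN(G))$. If $G$ is unimodular, then $\|f\|_{\FL^q(G)}^q=\tau(|\lambda(f)|^q)$, where the Plancherel trace $\tau$ satisfies $\tau(\lambda(f)^*\lambda(f))=\|f\|_{L^2(G)}^2$.
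\item One has $\FL^2(G)=L^2(G)$ and, by reiteration, $\FL^q(G)=[\Cv^2(G),L^2(G)]_{2/q}$ for $2<q<\infty$, with equal norms.
\item $\|f\|_{\FL^q(G)}\le H_p(G)\|f\|_{L^p(G)}\le\|f\|_{L^p(G)}$ for all $f\in L^p(G)$.
\end{enumerate}
The constant $H_p(G)$ does not depend on the normalization of Haar measure. By (F2), $H_2(G)=1$. Testing on a nonnegative approximate identity gives $H_1(G)=1$. Since $B_1=B_2=1$, all our theorems hold at $p=1$ and $p=2$, and \emph{from now on $1<p<2$}.

We use two properties of complex interpolation \cite[Theorems~4.4.1 and~5.1.2]{BL}. First, a linear or bilinear map between the intersection spaces of compatible couples that is contractive at both endpoints is contractive for the interpolated norms. Second, for sums with fixed positive weights $m=(m_1,\dots,m_n)$,
\begin{equation}\label{eq:sums}
 [\ell^1_m(X_0),\ell^2_m(X_1)]_{2/q}=\ell^p_m\big([X_0,X_1]_{2/q}\big)\quad\text{isometrically}.
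\end{equation}

\subsection{Haagerup spaces}\label{subsec:Haagerup}

Let $\M$ be a von Neumann algebra. The spaces $L^r(\M)$ obey the same rules as the Schatten classes; see \cite{Hiai,PX}. H\"older's inequality holds. There is a positive functional $\tr$ on $L^1(\M)$ such that $\|x\|_r^r=\tr|x|^r$, and $\tr(xy)=\tr(yx)$ when $x$ and $y$ have conjugate exponents. For such $x,y$ we write $\langle x,y\rangle=\tr(y^*x)$; on $L^2(\M)$ this is the inner product. Every nonzero $u\in L^q(\M)$ has a polar decomposition
\begin{equation}\label{eq:polar}
 u=\alpha\,Ua^{1/q},\qquad \alpha=\|u\|_q,\quad a\in L^1(\M)_+,\quad \tr a=1,
\end{equation}
where $U\in\M$ is a partial isometry and $U^*U$ is the support of $a$.

For $a,b\in L^1(\M)_+$, the relative modular operator $D=\Delta_{a,b}$ is a positive self-adjoint operator on $L^2(\M)$. The domain of $D^{1/2}$ contains $\M b^{1/2}$, and
\begin{equation}\label{eq:modular}
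 D^{\theta/2}\big(mb^{1/2}\big)=a^{\theta/2}\,m\,b^{(1-\theta)/2},\qquad m\in\M,\quad 0<\theta\le1,
\end{equation}
where $b^0$ denotes the support of $b$; see \cite{Hiai} or \cite[Appendix~A]{Jencova}. For invertible matrices, $D$ is the map $x\mapsto axb^{-1}$.

\subsection{Semisimple Lie groups and heat kernels}\label{subsec:Lie}

Let $G$ and $K$ be as in Theorem~\ref{thm:semisimple}. Then $G$ is unimodular. The Iwasawa decomposition \cite[Chapter~VI]{Knapp} provides a closed, connected, simply connected solvable subgroup $AN$ such that multiplication $AN\times K\to G$ is a diffeomorphism. In particular, $\dim AN=\dim(G/K)$. In these coordinates Haar measure is left $AN$-invariant and right $K$-invariant, so it is the product of left Haar measures on $AN$ and $K$.

Let $M$ be a complete connected Riemannian manifold of dimension $d\ge1$, and let $o\in M$. The heat kernel $\mathsf h_t(x,y)$ of $M$ is positive, symmetric and invariant under isometries. It satisfies the semigroup law and $\int_M\mathsf h_t(x,y)\,dy\le1$. The leading term of its short-time expansion gives
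\begin{equation}\label{eq:heat}
 \lim_{t\downarrow0}t^{d/2}\,\mathsf h_t\big(o,\operatorname{Exp}_o(\sqrt t\,X)\big)=\gamma(X):=(4\pi)^{-d/2}e^{-|X|^2/4},
\end{equation}
uniformly for $X$ in bounded subsets of $T_oM$. See \cite[Chapters~VI and~VIII]{Chavel} and \cite{Kannai}.

\section{One-dimensional extensions}\label{sec:extension}

The goal of this section is the following estimate. It was proved in \cite{WY} for completely solvable extensions of simply connected unimodular groups $N$.

\begin{theorem}\label{thm:extension}
For every continuous action of $\R$ by automorphisms of a second countable locally compact group $N$,
\[
 H_p(N\rtimes\R)\le B_pH_p(N).
\]
\end{theorem}

\subsection{The two-point inequality}

Put
\[
 \kappa=\sqrt{q-1},\qquad \zeta=\frac{\kappa-i}{\kappa+i},\qquad c=\re\zeta=\frac{q-2}{q}=\frac1p-\frac1q\in(0,1).
\]
We begin with a scalar inequality:
\begin{equation}\label{eq:scalar}
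 \big|\zeta\,S^{1/q}T^{1/p}+\bar\zeta\,S^{1/p}T^{1/q}\big|\le c\,(S+T),\qquad S,T\ge0.
\end{equation}
It is clear if $ST=0$. Otherwise, by homogeneity, we may take $S=e^t$ and $T=e^{-t}$. Since $|\zeta|=1$ and $\re\zeta^2=2c^2-1$,
\[
 |\zeta e^{-ct}+\bar\zeta e^{ct}|^2=4\sinh^2ct+4c^2\le4c^2\sinh^2t+4c^2=c^2(e^t+e^{-t})^2,
\]
which is \eqref{eq:scalar}.

Let $\M$ be any von Neumann algebra. For $u$ as in \eqref{eq:polar} define $Ju=\alpha^{p-1}Ua^{1/p}\in L^p(\M)$, and set $J0=0$. Then $\langle u,Ju\rangle=\|u\|_q^p$ and $\|Ju\|_p=\|u\|_q^{p-1}$. The inequalities of H\"older and Young give $\re\langle v,Ju\rangle\le\frac1p\|v\|_q^p+\frac1q\|u\|_q^p$, that is,
\begin{equation}\label{eq:subgradient}
 \|v\|_q^p-\|u\|_q^p\ge p\re\langle v-u,Ju\rangle,\qquad u,v\in L^q(\M).
\end{equation}

\begin{lemma}\label{lem:sector}
For all $u,v\in L^q(\M)$, we have $\re\big(\zeta\langle u-v,Ju-Jv\rangle\big)\ge0$.
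\end{lemma}

\begin{proof}
This is clear if $u=0$ or $v=0$. Otherwise write $u=\alpha Ua^{1/q}$ and $v=\beta Vb^{1/q}$ as in \eqref{eq:polar}. The quantity in question equals $c(\alpha^p+\beta^p)-\re I$, where
\[
 I=\zeta\langle u,Jv\rangle+\bar\zeta\,\overline{\langle v,Ju\rangle}
 =\zeta\,\alpha\beta^{p-1}\tr\big(b^{1/p}V^*Ua^{1/q}\big)+\bar\zeta\,\alpha^{p-1}\beta\tr\big(b^{1/q}V^*Ua^{1/p}\big).
\]
Let $E$ be the spectral measure of $D=\Delta_{a,b}$. Put $\xi=b^{1/2}$ and $\eta=U^*Vb^{1/2}$, and define two measures on $[0,\infty)$ by
\[
 \mu=\langle E(\cdot)\xi,\eta\rangle,\qquad \nu=\tfrac12\|E(\cdot)\xi\|_2^2+\tfrac12\|E(\cdot)\eta\|_2^2 .
\]
By Cauchy--Schwarz, $|\mu|\le\nu$. The vectors $\xi$ and $\eta$ have norm at most one. So do $D^{1/2}\xi$ and $D^{1/2}\eta$, by \eqref{eq:modular} with $\theta=1$. Hence $\int d\nu\le1$ and $\int s\,d\nu(s)\le1$. For $0<\theta<1$, formula \eqref{eq:modular} also gives
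\[
 \int s^\theta\,d\mu(s)=\langle D^{\theta/2}\xi,D^{\theta/2}\eta\rangle=\tr\big(b^{1-\theta}V^*Ua^\theta\big).
\]
Now apply \eqref{eq:scalar} with $S=\beta^ps$ and $T=\alpha^p$. Since $p/q=p-1$, we obtain
\[
 |I|\le\int\big|\zeta\,\alpha\beta^{p-1}s^{1/q}+\bar\zeta\,\alpha^{p-1}\beta s^{1/p}\big|\,d\nu(s)
 \le c\int(\beta^ps+\alpha^p)\,d\nu(s)\le c(\alpha^p+\beta^p).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:two-point}
Inequality \eqref{eq:two-point} holds for all $x,y\in L^q(\M)$.
\end{proposition}

\begin{proof}
Let $z=(\kappa-i)y$, and consider the parallel lines
\[
 u_t=x+iy+tz,\qquad v_t=x-\kappa y+tz,\qquad t\in\R.
\]
Then $u_t-v_t=(\kappa+i)y$, so $z=\zeta(u_t-v_t)$. The function $t\mapsto\|u_t\|_q^p$ is convex, hence locally Lipschitz. By \eqref{eq:subgradient}, its derivative is $p\re\langle z,Ju_t\rangle$ wherever it exists. The same applies to $v_t$. By Lemma~\ref{lem:sector}, for almost every $t$,
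\[
 \frac d{dt}\big(\|u_t\|_q^p-\|v_t\|_q^p\big)=p\re\big(\zeta\langle u_t-v_t,Ju_t-Jv_t\rangle\big)\ge0.
\]
Comparing $t=0$ with $t=1$ gives $\|x+iy\|_q^p-\|x-\kappa y\|_q^p\le\|x+\kappa y\|_q^p-\|x-iy\|_q^p$.
\end{proof}

\subsection{Gaussian windows}

For $\rho>0$ and $s\in\R$, let
\[
 w_{\rho,s}(t)=\Big(\frac{p\rho}{\pi}\Big)^{\frac1{2p}}e^{-\rho(t-s)^2}.
\]
With $\widehat w(\xi)=\int w(t)e^{-2\pi it\xi}\,dt$, evaluating Gaussian integrals gives
\begin{equation}\label{eq:Gaussian}
 \|w_{\rho,s}\|_{L^p(\R)}=1,\qquad \|w_{\rho,s}\|_{\FL^q(\R)}=\|\widehat{w_{\rho,s}}\|_{L^q(\R)}=B_p.
\end{equation}

\begin{lemma}\label{lem:window}
Let $\chi:G\to\R$ be a continuous homomorphism. For $f\in C_c(G)$ and $\rho>0$,
\[
 \|f\|_{\FL^q(G)}^p\le\int_\R\|w_{\rho,s}(\chi)f\|_{\FL^q(G)}^p\,ds.
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $\FL^q(G)$. By (F1) and Proposition~\ref{prop:two-point}, it satisfies \eqref{eq:two-point}. For real $\varepsilon$ we have $\lambda(e^{i\varepsilon\chi}f)=e^{i\varepsilon\chi}\lambda(f)e^{-i\varepsilon\chi}$. Thus multiplication by $e^{i\varepsilon\chi}$ is an invertible isometry of $\Cv^2(G)$ and of $L^2(G)$, and by (F2) it preserves $\|\cdot\|$. Taking $x=f\cos\varepsilon\chi$ and $y=f\sin\varepsilon\chi$ in \eqref{eq:two-point}, we get
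\[
 \|f\|^p\le\frac12\sum_{r=\pm1}\|(\cos\varepsilon\chi+r\kappa\sin\varepsilon\chi)f\|^p.
\]
Apply this $n$ times. With independent uniform signs $r_1,\dots,r_n$, the result is
\begin{equation}\label{eq:iterate}
 \|f\|^p\le\mathbb E\|\Pi_nf\|^p,\qquad \Pi_n=\prod_{j=1}^n(\cos\varepsilon\chi+r_j\kappa\sin\varepsilon\chi).
\end{equation}

Choose $\varepsilon=\sqrt{2\rho/(qn)}$ and put $S_n=\frac{\kappa\varepsilon}{2\rho}\sum_jr_j$. This variable has variance $1/(2p\rho)$. As $t\to0$,
\[
 \log(\cos t\pm\kappa\sin t)=\pm\kappa t-\tfrac q2t^2+O(|t|^3).
\]
Since $\chi$ is bounded on $\supp f$, it follows that
\[
 \Pi_n=e^{2\rho S_n\chi-\rho\chi^2}\big(1+O(n^{-1/2})\big)\qquad(n\to\infty),
\]
uniformly on $\supp f$ and in the signs. Let $\Phi(s)=\|e^{2\rho s\chi-\rho\chi^2}f\|$. By (F3), $\Phi$ is continuous, and there is $C=C(f,\chi,\rho,p)$ such that, for large $n$,
\[
 \Phi(s)\le Ce^{C|s|},\qquad \|\Pi_nf\|\le\Phi(S_n)+Cn^{-1/2}e^{C|S_n|}.
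\]
The inequality $\cosh t\le e^{t^2/2}$ gives $\mathbb Ee^{tS_n}\le e^{t^2/(4p\rho)}$ for all real $t$. Hence the error term tends to zero in $p$-th mean, and the variables $\Phi(S_n)^p$ are uniformly integrable. By \eqref{eq:iterate} and the central limit theorem,
\[
 \|f\|^p\le\lim_{n\to\infty}\mathbb E\,\Phi(S_n)^p
 =\Big(\frac{p\rho}\pi\Big)^{\frac12}\int_\R\Phi(s)^pe^{-p\rho s^2}\,ds
 =\int_\R\|w_{\rho,s}(\chi)f\|^p\,ds.\qedhere
\]
\end{proof}

\subsection{Product functions and freezing}

We say that $G=PQ$ is a \emph{Haar factorization} if $P$ and $Q$ are closed subgroups and multiplication $P\times Q\to G$ is a homeomorphism that carries the product of their left Haar measures to that of $G$. In this case we write $(u\otimes v)(xy)=u(x)v(y)$ for $x\in P$ and $y\in Q$. The next lemma takes the place of the weighted Kato--Seiler--Simon estimate of \cite{WY}.

\begin{lemma}\label{lem:product}
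Let $G=PQ$ be a Haar factorization, $u\in L^2(P)\cap\Cv^2(P)$ and $v\in L^2(Q)\cap\Cv^2(Q)$. Then
\[
 \|u\otimes v\|_{\FL^r(G)}\le\|u\|_{\FL^r(P)}\|v\|_{\FL^r(Q)},\qquad 2\le r\le\infty.
\]
\end{lemma}

\begin{proof}
For $r=2$ equality holds by Fubini's theorem. By (F2) and bilinear interpolation, it remains to treat $r=\infty$.

Let $H$ be $P$ or $Q$, and let $H'$ be the other subgroup. Multiplication $H\times H'\to G$ is a homeomorphism. By left $H$-invariance, Haar measure in these coordinates is the product of $dh$ with a measure on $H'$. Let $\phi\in L^2(H)\cap\Cv^2(H)$, and let $\xi$ be a continuous function on $G$ whose restriction to each coset $Hg$ has compact support. Put
\[
 T_\phi\xi(g)=\int_H\phi(h)\xi(h^{-1}g)\,dh.
\]
On each coset, $T_\phi$ is convolution by $\phi$. Integrating over $H'$ gives $\|T_\phi\xi\|_{L^2(G)}\le\|\phi\|_{\Cv^2(H)}\|\xi\|_{L^2(G)}$.

Now let $\xi\in C_c(G)$. For fixed $g$, the function $(x,y)\mapsto\xi(y^{-1}x^{-1}g)$ has compact support in $P\times Q$. So the continuous function $T_v\xi$ has compact support on each coset $Pg$, and $(u\otimes v)*\xi=T_uT_v\xi$ by Fubini's theorem. Two applications of the bound above complete the proof.
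\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $G=N\rtimes\R$, and let $\sigma:\R\to G$ be the canonical one-parameter subgroup. Write the elements of $G$ as $\sigma(t)n$, with the normal subgroup on the right. Left multiplication by $\sigma(r)$ shifts $t$, and left multiplication by an element of $N$ acts as a left translation of $n$ for each fixed $t$. Therefore $dt\,dn$ is a left Haar measure, and $G=\sigma(\R)N$ is a Haar factorization. The map $\chi(\sigma(t)n)=t$ is a homomorphism.

Let $f\in C_c(G)$ and $f_t(n)=f(\sigma(t)n)$. Split $w_{\rho,s}(\chi)f$ into $w_{\rho,s}\otimes f_s$ and a remainder. We estimate the first part by Lemma~\ref{lem:product} and \eqref{eq:Gaussian}, and the remainder by (F3):
\[
 \|w_{\rho,s}(\chi)f\|_{\FL^q(G)}\le B_pH_p(N)\|f_s\|_{L^p(N)}
 +\Big(\int_\R w_{\rho,0}(r)^p\,\|f_{s+r}-f_s\|_{L^p(N)}^p\,dr\Big)^{\frac1p}.
\]
Take $L^p$-norms in $s$. Lemma~\ref{lem:window} and Minkowski's inequality give
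\[
 \|f\|_{\FL^q(G)}\le B_pH_p(N)\|f\|_{L^p(G)}
 +\Big(\int_\R w_{\rho,0}(r)^p\,\|f(\sigma(r)\,\cdot)-f\|_{L^p(G)}^p\,dr\Big)^{\frac1p}.
\]
The function $r\mapsto\|f(\sigma(r)\,\cdot)-f\|_{L^p(G)}$ is bounded and continuous, and it vanishes at $0$. The probability densities $w_{\rho,0}^p$ concentrate at $0$ as $\rho\to\infty$, so the last term tends to zero.
\end{proof}

\section{Solvable Lie groups}\label{sec:solvable}

Since Theorem~\ref{thm:extension} puts no condition on $N$ or on the action, any nonzero homomorphism to $\R$ will serve for the induction.

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
By \eqref{eq:CMMP}, it suffices to show that $H_p(G)\le B_p^d$, where $d=\dim G$. This is trivial for $d=0$, so let $d\ge1$. The Lie algebra $\mathfrak g$ is solvable, so some nonzero linear functional vanishes on $[\mathfrak g,\mathfrak g]$. As $G$ is simply connected, this functional integrates to a homomorphism $\chi:G\to\R$. Choose $X\in\mathfrak g$ with $\chi(\exp tX)=t$, and put $N=\ker\chi$. The map $(t,n)\mapsto\exp(tX)n$ is a diffeomorphism from $\R\times N$ onto $G$. Hence $G\simeq N\rtimes\R$, and $N$ is connected, simply connected and solvable of dimension $d-1$. By Theorem~\ref{thm:extension} and induction, $H_p(G)\le B_pH_p(N)\le B_p^d$.
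\end{proof}

\section{The semisimple theorem}\label{sec:semisimple}

\subsection{Comparison with a factor}

We need only the following case of the closed-subgroup comparison in \cite{WY}. The interpolation argument is theirs.

\begin{lemma}\label{lem:factor}
If $G=PQ$ is a Haar factorization, then $H_p(G)\le H_p(P)$.
\end{lemma}

\begin{proof}
Fix disjoint Borel sets $\Omega_1,\dots,\Omega_n\subset Q$ of finite positive measures $m_1,\dots,m_n$. For $u_j\in L^2(P)\cap\Cv^2(P)$, put $f=\sum_ju_j\otimes1_{\Omega_j}$. Since $\|1_{\Omega_j}\|_{\Cv^2(Q)}\le m_j$, Lemma~\ref{lem:product} and Fubini's theorem give
\[
 \|f\|_{\Cv^2(G)}\le\sum_jm_j\|u_j\|_{\Cv^2(P)},\qquad
 \|f\|_{L^2(G)}^2=\sum_jm_j\|u_j\|_{L^2(P)}^2.
\]
Interpolate the linear map $(u_j)\mapsto f$, using (F2) and \eqref{eq:sums}. For $u_j\in C_c(P)$ this yields
\[
 \|f\|_{\FL^q(G)}^p\le\sum_jm_j\|u_j\|_{\FL^q(P)}^p\le H_p(P)^p\,\|f\|_{L^p(G)}^p.
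\]
Functions $f$ of this form are dense in $L^p(G)$, so the lemma follows from (F3).
\end{proof}

\subsection{The heat kernel as a test function}

\begin{proposition}\label{prop:lower}
Let $G$ be a connected unimodular Lie group, let $K$ be a compact subgroup, and let $d=\dim(G/K)$. Then $H_p(G)\ge B_p^d$.
\end{proposition}

\begin{proof}
If $d=0$, then $G$ is compact. For normalized Haar measure, $\lambda(1)$ is a projection of trace one, and so $H_p(G)\ge1$.

Let $d\ge1$. Give $G/K$ a $G$-invariant Riemannian metric, which is necessarily complete, and let $o=eK$. Normalize Haar measure so that $g\mapsto go$ carries it to the Riemannian volume, and put $h_t(g)=\mathsf h_t(o,go)$. By Section~\ref{subsec:Lie},
\[
 h_s*h_t=h_{s+t},\qquad h_t(g^{-1})=h_t(g)>0,\qquad \int_Gh_t\le1.
\]
By Cauchy--Schwarz, $h_t\le\|h_{t/2}\|_{L^2(G)}^2=h_t(e)$.

The operators $\lambda(h_t)=\lambda(h_{t/2})^*\lambda(h_{t/2})$ form a semigroup of positive contractions. Thus $\lambda(h_t)^r=\lambda(h_{rt})$ for rational $r>0$. Both sides decrease in $r$ and the left side is continuous, so the identity holds for all $r>0$. By (F1) and \eqref{eq:heat},
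\begin{equation}\label{eq:heat-q}
 \|h_t\|_{\FL^q(G)}^q=\tau\big(\lambda(h_{qt})\big)=\|h_{qt/2}\|_{L^2(G)}^2=h_{qt}(e)\sim(4\pi qt)^{-d/2}\qquad(t\downarrow0).
\end{equation}

To estimate the $L^p$-norm, fix $R>0$ and let $\Omega_t=\{g:\operatorname{dist}(o,go)<R\sqrt t\}$. In normal coordinates, \eqref{eq:heat} gives
\[
 \lim_{t\downarrow0}t^{d(r-1)/2}\int_{\Omega_t}h_t^r=\int_{|X|<R}\gamma^r,\qquad r\in\{1,p\}.
\]
On the complement, $\int_{G\setminus\Omega_t}h_t^p\le h_t(e)^{p-1}\big(1-\int_{\Omega_t}h_t\big)$. Since $\int\gamma=1$, we conclude that
\[
 \limsup_{t\downarrow0}t^{d(p-1)/2}\|h_t\|_{L^p(G)}^p\le\int_{\R^d}\gamma^p+\gamma(0)^{p-1}\int_{|X|\ge R}\gamma.
\]
Let $R\to\infty$ and use $\int\gamma^p=(4\pi)^{-d(p-1)/2}p^{-d/2}$. This gives
\[
 \|h_t\|_{L^p(G)}\le(1+o(1))\,(4\pi t)^{-\frac d{2q}}\,p^{-\frac d{2p}}.
\]
Together with \eqref{eq:heat-q} and (F3), it shows that $H_p(G)\ge p^{\frac d{2p}}q^{-\frac d{2q}}=B_p^d$.
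\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semisimple}]
By Section~\ref{subsec:Lie}, $G=(AN)K$ is a Haar factorization, and $AN$ is simply connected and solvable of dimension $d=\dim(G/K)$. Proposition~\ref{prop:lower}, Lemma~\ref{lem:factor} and Theorem~\ref{thm:solvable} give
\[
 B_p^d\le H_p(G)\le H_p(AN)=B_p^d.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

Theorem~\ref{thm:semisimple} gives, for instance, $H_p(SL(n,\R))=B_p^{(n-1)(n+2)/2}$. Tables of classical and exceptional real forms can be found in \cite[Section~6]{WY}.

Theorem~\ref{thm:solvable} also applies to groups that are not completely solvable. The universal cover $\mathbb C\rtimes\R$ of the group of rigid motions of the plane, in which $t$ acts by $e^{it}$, has constant $B_p^3$. The Mautner group $\mathbb C^2\rtimes\R$, in which $t$ acts by $\operatorname{diag}(e^{it},e^{i\sqrt2\,t})$, is not of type~I and has constant $B_p^5$.

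\end{document}
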